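\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Compute-and-Forward with Many Users: Short Proofs of Degeneration and of Optimal Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Compute and Forward (CF), a relay decodes an integer combination of the codewords it hears. Shmuel, Cohen and Gurewitz found that, under Gaussian fading, the scheme breaks down when the number of users $L$ is large: the best combination involves one user only, and the sum-rate vanishes. They also found that a simple scheduler restores a sum-rate of the optimal order $\log\log L$.

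We give short, elementary proofs of both results. Degeneration follows from a deterministic observation: the weak users force the relay to scale its observation down so far that only unit vectors can have a positive rate. The scheduling guarantee follows from one explicit choice of the scaling and one counting argument for the rank. These proofs also give more. With $\lceil\ln^2L\rceil$ users per slot, the same scheduler comes within an additive $o(1)$ of the optimal expected sum-rate.
\end{abstract}

\begin{IEEEkeywords}
Compute and Forward, relay networks, user scheduling, multiuser diversity.
\end{IEEEkeywords}

\section{Introduction}

Compute and Forward (CF), introduced by Nazer and Gastpar \cite{NG}, turns interference into linear equations. The users transmit lattice codewords, and a relay scales what it receives by a number $\alpha$ and decodes the combination of the codewords with an integer coefficient vector $\ba$. The rate is governed by how well the scaled channel vector $\alpha\bh$ approximates $\ba$, which ties CF to Diophantine approximation \cite{NW,NO}.

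Shmuel, Cohen and Gurewitz \cite{SCG}, building on their conference papers \cite{SCG17,SCG18}, studied CF with fixed power and a growing number of users $L$. Their main result has two parts. If all users transmit, then with probability tending to one the best $\ba$ is a unit vector, and the rate tends to zero. If about $\ln L$ users with similar channel magnitudes are scheduled in each slot, the expected sum-rate is at least $(\frac14-o(1))\log\log L$, whereas no schedule exceeds $(\frac12+o(1))\log\log L$.

The only proofs we know are those of \cite{SCG,SCG17,SCG18}. They eliminate $\alpha$ at the outset and study the angle between $\bh$ and $\ba$. For the first part, they bound a Beta distribution and take a union bound over the candidate vectors of Sahraei and Gastpar \cite{SG}. That list depends on $\bh$, so this step needs further justification. A separate argument then treats the rate. The second part uses long limit computations for the rate and for the outage probability, Calkin's theorem on the rank of sparse binary matrices \cite{Calkin}, and extreme value theory.

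In this work we keep $\alpha$ and estimate the approximation error one coordinate at a time. A single deterministic lemma then handles all integer vectors at once and gives both degeneration and the vanishing of the rate. For scheduling, we write down a good $\alpha$, and we bound the completion time by the chance that the next equation is new. Beyond the rate formula, we use only Gaussian tail bounds and the inequalities of Markov, Jensen, Cauchy--Schwarz and Hoeffding.

Several ingredients come from earlier work. The scheduler, the idea of finding its users in a narrow band of large gains, and the uniformity of its coefficient vectors are from \cite{SCG,SCG18}. Rounding $\alpha\bh$ coordinatewise underlies the search algorithm of \cite{SG}. Our rank argument adapts Odlyzko's lemma \cite{Odlyzko} (see \cite{NgW} for general fields) to vectors of fixed weight. Inequality \eqref{eq:universal}, which we reprove, is the universal bound of \cite{NO}.

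\subsection{Paper Outline}
Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states the results and compares them with \cite{SCG}. Section \ref{sec:large} proves degeneration, and Section \ref{sec:sched} proves the scheduling bounds. The Appendix concerns the stopping rule of the scheduler. Statement numbers in \cite{SCG} refer to its arXiv version.

\section{System Model and Problem Statement}\label{sec:model}

\subsection{Notational Conventions}
Vectors are in boldface, $\|\cdot\|$ is the Euclidean norm, and the \emph{unit vectors} are $\pm\be_1,\dots,\pm\be_L$. We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\log^+x=\max\{\log x,0\}$. All asymptotics are for $L\to\infty$.

\subsection{System Model}
There are $L$ users and $M$ relays. The number $M$ and the power constraint $P>0$ are fixed, and the noise has unit variance. In each slot, each relay sees a channel vector $\bh\in\R^L$. All channel coefficients are independent $\mathcal N(0,1)$ variables. Messages are vectors over $\F_p$, where $p$ is an odd prime.

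For a nonzero integer vector $\ba$ and $\alpha\in\R$, the normalized effective noise is
\begin{equation}\label{eq:D}
D(\alpha,\ba)=\frac{\alpha^2}{P}+\sum_i(\alpha h_i-a_i)^2,
\end{equation}
where the sum runs over the users that transmit. By \cite[Theorem 1]{NG}, the relay can decode the combination $\ba$ at any rate below the computation rate
\begin{equation}\label{eq:rate}
\cR(\bh,\ba)=\frac12\log^+\frac{1}{\min_\alpha D(\alpha,\ba)}.
\end{equation}

\subsection{Complete Decoding}
In every slot, each relay picks a nonzero integer vector supported on the transmitting users. The \emph{completion time} $N$ is the first slot by which the collected vectors have rank $L$ over $\F_p$. In particular, $N\ge L/M$. The users share one message rate $R$, and the sum-rate \cite[Definition 1]{SCG} is
\[
C_{SR}=\frac{RL}{N},
\]
provided that $R$ is below every computation rate in slots $1,\dots,N$. Otherwise there is an \emph{outage}, and we set $C_{SR}=0$. Our upper bounds allow $R$ to depend on all the channels. Our lower bound fixes $R$ in advance.

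\section{Main Results}\label{sec:main}

\subsection{Necessity of Scheduling}

\begin{theorem}\label{thm:deg}
Suppose that all $L$ users transmit. For every $\epsilon>0$ there is $c=c(P,\epsilon)>0$ such that, for large $L$, the following hold at a given relay and slot with probability at least $1-e^{-cL}$.
\begin{enumerate}
\item Every nonzero integer vector with a positive rate is a unit vector, and the rate is maximized by the unit vectors of the strongest user.
\item $\cR(\bh,\ba)\le\epsilon$ for every nonzero $\ba\in\Z^L$.
\end{enumerate}
Moreover, $\Pr(C_{SR}>M\epsilon)\le e^{-cL}$ for large $L$.
\end{theorem}

This contains Theorems 4 and 5 and Corollary 2 of \cite{SCG}, which assert that the corresponding failure probabilities tend to zero. We do not optimize $c$.

\subsection{Scheduling in CF}

Now let $M=1$, and let $k$ users transmit in each slot. The \emph{window scheduler} \cite[Algorithm 2]{SCG} sorts the users by $|h_i|$. A \emph{window} is a set of $k$ users that are consecutive in this order, and its coefficients are $a_i=\operatorname{sign}(h_i)$. The scheduler picks the window with the highest rate, breaking ties by position in the sorted list. We denote this rate by $\cR^*$. The step is repeated in every slot until the rank is $L$.

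\begin{theorem}\label{thm:lower}
Let $1\le k\le L^{o(1)}$. In each slot, the window scheduler achieves
\begin{equation}\label{eq:slot}
\E[\cR^*]\ge\frac12\log(2P\ln L)-o(1).
\end{equation}
With a suitable message rate fixed in advance, its outage probability tends to zero and
\begin{equation}\label{eq:sum}
\E[C_{SR}]\ge\frac{k}{k+\ln L}\cdot\frac12\log(2P\ln L)-o(1).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
For every fixed $b>0$, every scheduler for a single relay satisfies
\[
\E[C_{SR}]\le\frac12\log\Big(1+P\big(2\ln L-\ln\ln L-\ln\pi+b+o(1)\big)\Big).
\]
\end{theorem}

Substituting two values of $k$ gives the following.

\begin{corollary}\label{cor:opt}
For $k=\lceil\ln L\rceil+1$, the window scheduler has $\E[C_{SR}]\ge\frac14\log(2P\ln L)-o(1)$, and so attains the optimal order $\log\log L$. For $k=\lceil\ln^2L\rceil$, it has
\[
\E[C_{SR}]=\frac12\log(2P\ln L)+o(1),
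\]
which is optimal among all schedulers up to an additive $o(1)$.
\end{corollary}

Theorem \ref{thm:upper} is Theorem 7 of \cite{SCG} when $b$ is half the Euler--Mascheroni constant. The first statement of Corollary \ref{cor:opt} gives Corollaries 3 and 4 of \cite{SCG}, with the same $k$ and the same constant $\frac14$. Finally, Theorem 6 of \cite{SCG} bounds $\E[\cR^*]$ below by $\frac12\log^+(1/B)$, where
\[
B=k\left(1-\frac{u^2}{(u+\delta)^2}\cdot\frac{Pku^2}{1+Pku^2}\,(1-o(1))\right).
\]
Here $\delta>0$, $0<u\le\sqrt{\ln L}$ for large $L$, and the factor $1-o(1)$ is at most one. Hence $B\ge k/(1+Pku^2)\ge1/(1+P\ln L)$, so \eqref{eq:slot} implies that bound. It also raises the per-slot scaling stated there from $\frac14\log\log L$ to $\frac12\log\log L$.

\begin{remark}[The stopping rule]\label{rem:stop}
Algorithm 1 of \cite{SCG} runs the window scheduler for $L-1$ slots and then schedules one user alone. We keep running it until the rank is full, a variant suggested in \cite[Section V-F]{SCG}. Some such change is needed for reliable decoding: as the Appendix shows, the $L$-slot version fails with probability bounded away from zero. The per-slot bound \eqref{eq:slot} does not depend on the stopping rule.
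\end{remark}

\section{CF With a Large Number of Users}\label{sec:large}

Call user $i$ \emph{weak} if $|h_i|\le1/(2\sqrt P)$, and let $S$ be the sum of $h_i^2$ over the weak users. No useful scaling brings a weak user closer to a nonzero integer than to zero, so these users always contribute their full energy to the noise.

\begin{lemma}\label{lem:weak}
Let $0<\eta\le\frac14$, and suppose that $0<\max_ih_i^2\le\eta^2S$. Then every nonzero $\ba\in\Z^L$ with $\cR(\bh,\ba)>0$ is a unit vector, and $\cR(\bh,\ba)\le-\log(1-\eta)$.
\end{lemma}

\begin{IEEEproof}
Let $\alpha$ minimize $D=D(\alpha,\ba)$. The rate is positive, so $D<1$, and hence $|\alpha|<\sqrt P$. For a weak user we then have $|\alpha h_i|<\frac12$, and therefore $|\alpha h_i-a_i|\ge|\alpha h_i|$. Summing the squares over the weak users gives $\alpha^2S\le D<1$.

By the hypothesis, $|\alpha h_i|\le\eta$ now holds for \emph{every} user. As $a_i$ is an integer, $|\alpha h_i-a_i|\ge(1-\eta)|a_i|$. Thus
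\[
1>D\ge(1-\eta)^2\|\ba\|^2\ge\tfrac{9}{16}\|\ba\|^2.
\]
This forces $\|\ba\|^2=1$ and $D\ge(1-\eta)^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:deg}]
Take $\eta=\min\{\frac14,1-2^{-\epsilon}\}$. The variable $S$ is a sum of $L$ i.i.d.\ terms in $[0,1/(4P)]$, whose mean $\mu>0$ depends only on $P$. Hoeffding's inequality \cite{Hoeffding} and the tail bound $\Pr(h_i^2>x)\le2e^{-x/2}$ give
\[
\Pr\left(S\le\frac{\mu L}{2}\right)\le e^{-8P^2\mu^2L},\qquad
\Pr\left(\max_ih_i^2>\frac{\eta^2\mu L}{2}\right)\le2Le^{-\eta^2\mu L/4}.
\]
Outside these two events, Lemma \ref{lem:weak} applies. Among the unit vectors,
\[
\min_\alpha D(\alpha,\pm\be_i)=1-\frac{Ph_i^2}{1+P\|\bh\|^2}
\]
is smallest, and less than one, for the strongest user. This proves both items. Finally, $L/N\le M$, so $C_{SR}$ is at most $M$ times the computation rate of the first relay in the first slot.
\end{IEEEproof}

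\begin{remark}[A fixed coefficient vector]
Theorem 3 and Corollary 1 of \cite{SCG} concern one fixed non-unit $\ba$, and are steps toward Theorem 4 there. We do not need them, but for completeness we recall the argument. If $\theta$ is the angle between $\ba$ and $\bh$, then $D(\alpha,\ba)\ge\|\ba\|^2\sin^2\theta$. So $\ba$ can do as well as a unit vector only if $\sin^2\theta\le s=\|\ba\|^{-2}$. By rotation invariance, $\sin^2\theta$ has the $\mathrm{Beta}(\frac{L-1}2,\frac12)$ law, which gives their Theorem 3. Substituting $x=sy$ in $\int_0^sx^{(L-3)/2}(1-x)^{-1/2}\,dx$ bounds the probability by $s^{(L-1)/2}$, which implies their Corollary 1.
\end{remark}

\section{Scheduling in CF}\label{sec:sched}

\subsection{Achievable Rate Under Scheduling}

For $1\le k\le L^{o(1)}$ and large $L$, put
\[
K=k+\ln L,\qquad v=\sqrt{2\ln L-6\ln K},\qquad R_0=\frac12\log\frac{Pv^2}{1+P/K}.
\]
Since $K\to\infty$ and $\ln K=o(\ln L)$, we have $R_0=\frac12\log(2P\ln L)-o(1)$.

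\begin{lemma}\label{lem:band}
For large $L$, $\Pr(\cR^*\le R_0)\le e^{-K^2/4}$.
\end{lemma}

\begin{IEEEproof}
Call user $i$ \emph{good} if $v-1/K<|h_i|\le v$. The users are good independently, each with probability
\[
q\ge\frac2K\cdot\frac{e^{-v^2/2}}{\sqrt{2\pi}}=\frac{2K^2}{\sqrt{2\pi}\,L}.
\]
By Markov's inequality, the number $X$ of good users satisfies
\[
\Pr(X<k)\le2^k\,\E[2^{-X}]=2^k(1-q/2)^L\le2^Ke^{-K^2/\sqrt{2\pi}}\le e^{-K^2/4}.
\]
The good users are consecutive in the sorted list, so if $X\ge k$, some window consists of good users. For that window take $\alpha=1/v$. Each of its $k\le K$ users has $|\alpha h_i-a_i|<1/(Kv)$, so
\[
D(\alpha,\ba)<\frac1{Pv^2}+\frac{k}{K^2v^2}\le\frac{1+P/K}{Pv^2}.
\]
Hence $\cR^*>R_0$.
\end{IEEEproof}

\subsection{Successful Decoding}

In each slot, the sorted magnitudes, the sorting permutation and the signs are independent, and the last two are uniform. The position of the chosen window depends only on the sorted magnitudes. Therefore, the coefficient vectors of successive slots are independent and uniform among the vectors in $\{0,\pm1\}^L$ with exactly $k$ nonzero entries.

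\begin{lemma}\label{lem:rank}
For $1\le k\le L$, the completion time satisfies $\E[N]\le L+\left(\frac Lk+\frac12\right)(\ln L+3)$.
\end{lemma}

\begin{IEEEproof}
Suppose the vectors collected so far span a subspace $V\subset\F_p^L$ of codimension $d\ge1$. Extend a basis of $V$ to one of $\F_p^L$ by vectors $\be_i$, $i\in I$, where $|I|=d$. Then two vectors of $V$ that agree outside $I$ are equal.

The support of the next vector $\ba$ misses $I$ with probability at most $(1-d/L)^k\le1/(1+kd/L)$. Condition on the entries of $\ba$ outside $I$, and suppose that they leave $j\ge1$ nonzero entries for $I$. The restriction of $\ba$ to $I$ is then uniform over $2^j\binom dj\ge2d$ vectors, which are distinct because $p$ is odd. At most one of them puts $\ba$ in $V$. Hence
\[
\Pr(\ba\notin V)\ge\left(1-\frac1{2d}\right)\frac{kd/L}{1+kd/L}=\left(1+\frac{1+2L/k}{2d-1}\right)^{-1}.
\]
The expected number of slots spent at codimension $d$ is thus at most $1+(1+2L/k)/(2d-1)$. Sum over $d=1,\dots,L$, and use $\sum_{d=1}^L\frac1{2d-1}\le1+\frac12\ln(2L)\le\frac12(\ln L+3)$.
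\end{IEEEproof}

\subsection{Proofs for the Asymptotic Guarantees}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Lemma \ref{lem:band} gives $\E[\cR^*]\ge(1-e^{-K^2/4})R_0=R_0-o(1)$, which is \eqref{eq:slot}.

Now set $R=R_0$. For large $L$, Lemma \ref{lem:rank} gives $\E[N]\le L(K+4)/k$. The event $\{N\ge n\}$ is determined by the slots before slot $n$, so the outage probability satisfies
\[
P_{out}\le\sum_{n\ge1}\Pr(N\ge n)\,e^{-K^2/4}=\E[N]\,e^{-K^2/4}=O(1/K),
\]
where we used $K\ge\ln L$. Since $L/N\le1$, Jensen's inequality yields
\[
\E[C_{SR}]\ge R_0\left(\E\left[\frac LN\right]-P_{out}\right)\ge R_0\left(\frac{k}{K+4}-P_{out}\right)\ge\frac kK\,R_0-O\left(\frac{R_0}K\right).
\]
As $R_0/K\to0$, this is \eqref{eq:sum}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Let $Y_n$ be the largest $h_i^2$ in slot $n$. For any schedule and any nonzero $\ba$, pick $i$ with $a_i\ne0$. By the Cauchy--Schwarz inequality,
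\[
1\le\big((a_i-\alpha h_i)+\alpha h_i\big)^2\le\left((a_i-\alpha h_i)^2+\frac{\alpha^2}P\right)(1+Ph_i^2)\le D(\alpha,\ba)(1+PY_n).
\]
So in slot $n$,
\begin{equation}\label{eq:universal}
\cR(\bh,\ba)\le\frac12\log(1+PY_n).
\end{equation}
Since $N\ge L$, it follows that $C_{SR}\le\frac12\log(1+P\min_{n\le L}Y_n)$.

Put $t=2\ln L-\ln\ln L-\ln\pi+b$. A union bound and the Gaussian tail bound give
\[
\Pr(Y_n>t)\le L\sqrt{\frac2{\pi t}}\,e^{-t/2}=\sqrt{\frac{2\ln L}t}\,e^{-b/2},
\]
which is at most a constant $\rho<1$ for large $L$. The minimum of $Y_1,\dots,Y_L$ is at most $t$ unless $Y_2,\dots,Y_L$ all exceed $t$, and it is always at most $Y_1$. By independence and $\E[Y_1]\le L$,
\[
\E\Big[\min_{n\le L}Y_n\Big]\le t+L\rho^{L-1}=t+o(1).
\]
Jensen's inequality completes the proof.
\end{IEEEproof}

\section{Conclusions}

Both main results of \cite{SCG} can be read directly from the effective noise \eqref{eq:D}. Without scheduling, the weak users make $\alpha$ too small for any non-trivial combination. With scheduling, one value of $\alpha$ fits a whole window of strong users, and the resulting equations reach full rank quickly. This also determines the optimal expected sum-rate of a single relay up to an additive $o(1)$. We have not addressed scheduling for several relays, which is discussed in \cite[Section VI]{SCG}.

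\appendix[Stopping After Exactly $L$ Slots]

We justify Remark \ref{rem:stop}. None of our theorems relies on this appendix.

Let $k=\lceil\ln L\rceil+1$, as in \cite[Algorithm 1]{SCG}, so that $\lambda=Le^{-k}\in(e^{-2},e^{-1}]$. Let $Z$ count the users that are not scheduled in any of the first $L-1$ slots. For fixed $j$,
\[
\E\binom Zj=\binom Lj\prod_{i=0}^{j-1}\left(1-\frac k{L-i}\right)^{L-1}=\frac{\lambda^j}{j!}+o(1).
\]
The indicator of $\{Z\ge2\}$ is at least $\binom Z2-2\binom Z3$. Hence, for large $L$,
\[
\Pr(Z\ge2)\ge\frac{\lambda^2}2-\frac{\lambda^3}3-o(1)>0.008.
\]
When $Z\ge2$, the first $L-1$ vectors have rank at most $L-2$, and no single further vector makes the rank full. Thus the completion claim of \cite[Theorem 8]{SCG} does not hold for this $k$. Lemma \ref{lem:rank} takes its place in our proof.

\end{document}
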